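\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,tikz-cd}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\Powi}{\mathfrak{P}_{\mathrm{inj}}}
\newcommand{\gl}{\lambda}
\newcommand{\gk}{\kappa}
\newcommand{\es}{\varnothing}
\newcommand{\dnw}{\mathbin{\downarrow}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\sd}{\mathbin{\smallsetminus}}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Csc}{Cs_c}
\DeclareMathOperator{\rV}{V}
\DeclareMathOperator{\Mat}{M}

\numberwithin{equation}{section}
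\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{standing}{Standing Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Markings and anti-elementary classes]
{From finite markings to\\ anti-elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wehrung proved that, under general conditions, a functor~$\Phi$ has
\emph{anti-elementary} range as soon as there is a diagram whose powers
all become commutative under~$\Phi$ and whose image has no commutative
lifting. We give a short proof. The witnessing functor is built from
products indexed by finite sets of labelled points, with no need for
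scaled Boolean algebras, norm-coverings, or lifters. We deduce, with the
original cardinals or smaller ones, the anti-elementarity of the classes of
\begin{itemize}
\item lattices of finitely generated convex $\ell$-subgroups of
$\ell$-groups, and Stone duals of spectra of MV-algebras;
\item semilattices of compact congruences of $\ell$-groups, of rings, and
of modules;
\item monoids $\rV(R)$, for von Neumann regular rings and for C*-algebras
of real rank zero;
\item coordinatizable lattices with a large $4$-frame.
\end{itemize}
For the last class the original proof assumed large cardinals. A square of
matrix rings yields the result in ZFC.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

Can the lattices of principal $\ell$-ideals of Abelian $\ell$-groups be
axiomatized in some infinitary language $\mathscr{L}_{\infty\gl}$?
Wehrung~\cite{W} answered this form of the MV-spectrum Problem in the
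negative, and settled several similar questions, by means of the following
concept.

\begin{definition}\label{D:Anti}
A pair $(\cC_0,\cC_1)$ of classes of objects of a category~$\cS$ is
\emph{anti-elementary} if for arbitrarily large regular cardinals~$\gl$
there are $\gk>\gl$ and a functor $\Gamma\colon\Powi(\gk)\to\cS$,
preserving $\gl$-directed colimits, with $\Gamma(\gl)\in\cC_0$ and
$\Gamma(\gk)\notin\cC_1$. Here $\Powi(\gk)$ is the category of subsets
of~$\gk$ and one-to-one maps. If, moreover, $\Gamma(X)\in\cC_0$ whenever
$\card X\leq\gl$, we say that the pair is \emph{$(\gl,\gk)$-separated}
by~$\Gamma$. A class~$\cC$ is anti-elementary if $(\cC,\cC)$ is.
\end{definition}

Any class lying between the two members of an anti-elementary pair is
anti-elementary. The main result of~\cite{W}, contained in its Lemmas~7.3
and~11.2 together with the lifters of its Section~10, is roughly this.
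\begin{quote}\em
Let $\Phi\colon\cA\to\cS$ and $\Psi\colon\cB\to\cS$ be functors satisfying
suitable continuity and L\"owenheim--Skolem conditions, and let~$\vec A$ be
a diagram in~$\cA$, indexed by an almost join-semilattice with zero. If
every $\Phi\vec A^I$ commutes and no commutative diagram of~$\cB$ lifts
$\Phi\vec A$, then $(\rng\Phi,\rng\Psi)$ is anti-elementary.
\end{quote}
Its proof occupies Sections 3--11 of~\cite{W} and relies on the monograph
Gillibert and Wehrung~\cite{Larder}. The theme is pursued in~\cite{PC}.

We prove this result, stated precisely as Theorem~\ref{T:Main}, in
Sections~\ref{S:Mark} and~\ref{S:Free}, without quoting anything from those
works. In~\cite{W}, the functor~$\Gamma$ factors through a category of
$P$-scaled Boolean algebras, and products are taken over ultrafilters. One
must then determine the presentable objects of that category, decide which
ultrafilters have a norm and which morphisms respect this, approximate
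normal morphisms, extend functors, and construct lifters. Our observation
is that finite sets of labelled points, which we call \emph{markings}, are
already closed under restriction, and that nothing more is needed. With
$T(U)$ the set of markings of~$U$ and $\partial m$ the join of the labels
of~$m$, we simply put
\[
 \Gamma(X)=\varinjlim_{U\subseteq X,\ \card U<\gl}
 \Phi\Bigl(\prod_{m\in T(U)}A_{\partial m}\Bigr).
\]

The overall plan, with products on the positive side and free sets on the
negative side, is that of~\cite{Larder,W}. Markings are a variant of the
posets $P\seq{K}$ of \cite[Lemma~3.5.5]{Larder}. The gluing step in
Lemma~\ref{L:Chain} is the idea of \cite[Lemma~7.2]{W}, while
Lemma~\ref{L:Section} and the recursion in Theorem~\ref{T:Main} are what
remains of the Armature and Buttress Lemmas of~\cite{Larder}.

Sections \ref{S:Ceva}--\ref{S:Coord} recover all the classes listed in the
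abstract and the introduction of~\cite{W}. That paper imports four
non-lifting theorems from earlier work. We use three short arguments
instead.
\begin{enumerate}[\upshape(1)]
\item For convex $\ell$-subgroups and MV-spectra (Corollary~\ref{C:Ceva})
we keep the diagram of~\cite{Ceva}, and replace its lattice version of
Ceva's Theorem by an evaluation at two points.
\item Congruence semilattices (Corollary~\ref{C:Perm}) and nonstable
K$_0$-theory (Corollary~\ref{C:V}) both follow from a single lemma on
distances. An auxiliary statement of~\cite{W} needs a correction at this
point; see Remark~\ref{R:Vsemi}.
\item For coordinatizable lattices (Theorem~\ref{T:Coord}) we replace the
$\omega_1$-chain of~\cite{NonCoord} by a square, which appears to be new.
This removes the Erd\H{o}s cardinals, and confirms the expectation
expressed at the end of \cite[\S\,15]{W}.
\end{enumerate}

\section{Notation and terminology}\label{S:Basic}

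\subsection{Sets and posets}
Throughout, $\gl$ is an infinite regular cardinal, $\gl^{+n}$ is its $n$th
successor, and \emph{small} means of cardinality less than~$\gl$. The small
subsets of~$X$ form the $\gl$-directed poset $[X]^{<\gl}$. For a poset~$P$
we write $P\dnw p=\{r\in P\mid r\leq p\}$, and we call~$P$ \emph{lower
finite} if all these sets are finite. The powerset of $\{1,\dots,n\}$ is
$\Pow[n]$, with elements written $\es$, $1$, $12$, and so on.

\subsection{Categories and diagrams}
All our products are products of nonempty families. A \emph{$\gl$-chain} is
a direct system indexed by the ordinal~$\gl$. A subcategory is
\emph{$\gl$-closed} if it has products and colimits of $\gl$-chains, and the
inclusion functor preserves them. It is \emph{closed} if it is $\gl$-closed
for arbitrarily large regular~$\gl$. A functor is \emph{$\gl$-continuous} if
it preserves $\gl$-directed colimits. The range $\rng\Phi$ of a functor,
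and images $\Phi(\cG)$ of classes, are taken up to isomorphism. Varieties
of algebras are finitary, so that their directed colimits are computed on
the underlying sets.

Following~\cite{Ceva,W}, a \emph{$P$-indexed diagram}~$\vec A$ consists of
objects~$A_p$ and \emph{nonempty sets} $\vec A(p,q)$ of morphisms
$A_p\to A_q$, for $p\leq q$, containing the identities and closed under
composition. It is \emph{commutative} if these sets are singletons. It is
\emph{$\Phi$-commutative} if, for every nonempty family of pairs
$p_i\leq q_i$, the morphism $\Phi(\prod_if_i)$ is the same for all choices
of $f_i\in\vec A(p_i,q_i)$. In that case $\Phi\vec A$ is commutative, and we
denote its arrows by $\alpha_p^q\colon\Phi(A_p)\to\Phi(A_q)$. When a diagram
on $\Pow[n]$ is given by its edges, $\vec A(p,q)$ is the set of composites
along the paths from~$p$ to~$q$.

\subsection{Infinitary languages}
The logical meaning of Definition~\ref{D:Anti} comes from the next fact,
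which goes back to Feferman~\cite{Fef}; see also
\cite[Proposition~4.5]{W}.

\begin{proposition}\label{P:Elem}
Let~$\cS$ be a variety and let $\Gamma\colon\Powi(\gk)\to\cS$ be
$\gl$-continuous. If $f\colon X\to Y$ is a morphism with $\card X\geq\gl$,
then $\Gamma(f)$ is an $\mathscr{L}_{\infty\gl}$-elementary embedding.
\end{proposition}

\begin{proof}
We may assume that~$f$ is an inclusion. A small tuple~$\vec a$ of
$\Gamma(X)$ comes from $\Gamma(U)$ for a small $U\subseteq X$. For each
small~$V$ with $U\subseteq V\subseteq Y$, some permutation~$\tau$ of~$Y$
fixes~$U$ pointwise and maps~$V$ into~$X$. An equation satisfied by
$\Gamma(f)\vec a$ already holds in some such $\Gamma(V)$, and
$\tau\res V\colon V\to X$ carries it to~$\vec a$. Thus $\Gamma(f)$ is an
embedding. Any small tuple of $\Gamma(Y)$ comes from some such $\Gamma(V)$,
and the automorphism $\Gamma(\tau)$ moves it into the image of $\Gamma(f)$
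while fixing $\Gamma(f)\vec a$. The Tarski--Vaught criterion follows.
\end{proof}

Hence, if~$\Gamma$ separates a pair, then so does the functor
$X\mapsto\Gamma(\gl\cup\{\gl+\xi\mid\xi\in X\})$, and the latter sends
\emph{every} morphism to an $\mathscr{L}_{\infty\gl}$-elementary embedding.
This is the form given to the theorems of \cite[\S\S\,12--14]{W}.

\section{Markings and condensates}\label{S:Mark}

\begin{standing}
In Sections \textup{\ref{S:Mark}} and \textup{\ref{S:Free}}, $P$ is a poset
with zero in which every $P\dnw p$ is a join-semilattice, $\cA$ has
products, $\cS$ has $\gl$-directed colimits, $\Phi\colon\cA\to\cS$ is a
functor, and~$\vec A$ is a $\Phi$-commutative $P$-indexed diagram in~$\cA$.
\end{standing}

Every almost join-semilattice with zero, in the sense of~\cite{Larder}, is
such a poset. Note that for $q\leq p$, finite joins in $P\dnw q$ agree with
those in $P\dnw p$.

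\begin{definition}\label{D:Mark}
A \emph{marking} of a set~$X$ is a pair $m=(\partial m,F_m)$, where
$\partial m\in P$, $F_m$ is a finite subset of $X\times(P\dnw\partial m)$,
and~$\partial m$ is the join in $P\dnw\partial m$ of the second coordinates
(the \emph{labels}) of the members of~$F_m$. We call~$\partial m$ the
\emph{norm} of~$m$. The markings of~$X$, ordered componentwise, form a
poset $T(X)$ with least element $o=(0,\es)$.
\end{definition}

If~$P$ is a lattice, a marking is just a finite subset of $X\times P$. In
general, each subset of~$F_m$ is~$F_{m'}$ for exactly one $m'\leq m$; in
particular $T(X)$ is lower finite.

For a one-to-one map $f\colon U\to X$ and $m\in T(X)$, let $f^*m\in T(U)$
consist of the set $\{(u,r)\mid(f(u),r)\in F_m\}$ and the join of its
labels in $P\dnw\partial m$. Then $\partial f^*m\leq\partial m$ and
$(g\circ f)^*=f^*\circ g^*$. If~$f$ is an inclusion, then
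$T(U)\subseteq T(X)$ and $f^*m\leq m$, and we write $m\res U$ for $f^*m$.

Put $\Pi(X)=\prod_{m\in T(X)}A_{\partial m}$, with projections~$\pr_m$.
Any choice of arrows $h_m\in\vec A(\partial f^*m,\partial m)$, for
$m\in T(X)$, defines a morphism $h\colon\Pi(U)\to\Pi(X)$ by
\begin{equation}\label{Eq:Over}
 \pr_m\circ h=h_m\circ\pr_{f^*m}\,.
\end{equation}
We say that~$h$ \emph{lies over}~$f$. Identities lie over identities, and
composites over composites. Furthermore, $h=(\prod_mh_m)\circ r$ where
$r\colon\Pi(U)\to\prod_{m\in T(X)}A_{\partial f^*m}$ depends only on~$f$.
By $\Phi$-commutativity, $\Phi(h)$ depends only on~$f$. Therefore
$\Gamma_0(X)=\Phi(\Pi(X))$ and $\Gamma_0(f)=\Phi(h)$ define a functor on
sets and one-to-one maps.

\begin{definition}\label{D:Gamma}
The \emph{condensate} of~$\vec A$ over~$X$ is
$\Gamma(X)=\varinjlim(\Gamma_0(U)\mid U\in[X]^{<\gl})$, with limiting
morphisms~$\iota_U$. We make~$\Gamma$ a functor by the rule
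$\Gamma(f)\circ\iota_U=\iota_{f[U]}\circ\Gamma_0(f\res U)$, where
$f\res U\colon U\to f[U]$.
\end{definition}

\begin{lemma}\label{L:Cont}
The restriction of\/~$\Gamma$ to any $\Powi(\gk)$ is $\gl$-continuous.
\end{lemma}

\begin{proof}
Let $X=\varinjlim X_i$ be a $\gl$-directed colimit in $\Powi(\gk)$. Up to
isomorphism, all maps involved are inclusions. By the universal property,
the inclusion of $\bigcup_iX_i$ into~$X$ has a right inverse, so
$X=\bigcup_iX_i$. Then $[X]^{<\gl}$ is the directed union of the
$[X_i]^{<\gl}$. Hence a cocone on the $\Gamma(X_i)$ is the same thing as a
cocone on the $\Gamma_0(U)$, for $U\in[X]^{<\gl}$.
\end{proof}

\begin{lemma}\label{L:Chain}
Suppose that~$\cA$ has colimits of $\gl$-chains and that~$\Phi$ preserves
them. Then $\Gamma(X)\in\rng\Phi$ whenever $\card X\leq\gl$.
\end{lemma}

\begin{proof}
If~$X$ is small, then $\Gamma(X)\cong\Phi(\Pi(X))$. Otherwise we may take
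$X=\gl$. Choose $\sigma_p^q\in\vec A(p,q)$ for all $p<q$. Let
$\xi\leq\eta<\gl$ and $m\in T(\eta)$. As~$\zeta$ runs from~$\xi$ to~$\eta$,
the norm of $m\res\zeta$ increases through a finite list
$p_0<\dots<p_n$. The arrows
\[
 h_m=\sigma_{p_{n-1}}^{p_n}\circ\dots\circ\sigma_{p_0}^{p_1}
 \qquad(\text{the identity if }n=0)
\]
define a morphism $h_\xi^\eta\colon\Pi(\xi)\to\Pi(\eta)$ over the
inclusion. For $\xi\leq\zeta\leq\eta$, the list of $(m,\xi,\eta)$ is
obtained by gluing those of $(m\res\zeta,\xi,\zeta)$ and $(m,\zeta,\eta)$
at their common term $\partial(m\res\zeta)$. Thus
$h_\xi^\eta=h_\zeta^\eta\circ h_\xi^\zeta$, and we have a $\gl$-chain
in~$\cA$. Its colimit is sent by~$\Phi$ to
$\varinjlim_{\xi<\gl}\Gamma_0(\xi)$. This is $\Gamma(\gl)$, because the
ordinals below~$\gl$ are cofinal in $[\gl]^{<\gl}$.
\end{proof}

Finally, each $m\in T(X)$ gives an \emph{evaluation}
$\pi_m\colon\Gamma(X)\to\Phi(A_{\partial m})$, defined by
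\begin{equation}\label{Eq:Eval}
 \pi_m\circ\iota_U=
 \alpha_{\partial(m\res U)}^{\partial m}\circ\Phi(\pr_{m\res U})\,.
\end{equation}
The right hand sides form a cocone by~\eqref{Eq:Over}. For all large
enough~$U$ we have $m\res U=m$, so \emph{$\pi_m$ is the $\gl$-directed
colimit of the arrows $\Phi(\pr_m)\colon\Gamma_0(U)\to\Phi(A_{\partial m})$}.

\section{Free sets; the main theorem}\label{S:Free}

For lower finite~$P$, the relation $(\gk,{<}\gl)\leadsto P$ of Gillibert
and Wehrung~\cite{GW} says that for every
$H\colon[\gk]^{<\omega}\to[\gk]^{<\gl}$ there is a one-to-one
$e\colon P\to\gk$ with
\begin{equation}\label{Eq:Free}
 H(e[P\dnw p])\cap e[P\dnw q]\subseteq e[P\dnw p]
 \quad\text{whenever }p\leq q\,.
\end{equation}
The following form of Kuratowski's theorem~\cite{Kur} is
\cite[Proposition~4.7]{GW}.

\begin{lemma}\label{L:Kur}
If~$P$ is finite and its order is the intersection of linear orders
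$\leq_1,\dots,\leq_n$, then $(\gl^{+(n-1)},{<}\gl)\leadsto P$.
\end{lemma}

\begin{proof}
Put $K_i=\gl^{+(n-i)}$ and replace $\gl^{+(n-1)}$ by
$K=K_1\times\dots\times K_n$. We define the coordinates $e_1,\dots,e_n$
of~$e$ in turn, each~$e_i$ by recursion along~$\leq_i$. To define
$e_i(r)$, consider
\[
 Y_{i,r}=\{y\in K\mid y_j\in e_j[P]\text{ for all }j<i,\text{ and }
 y_i=e_i(p)\text{ for some }p<_ir\}.
\]
This set has fewer than~$K_i$ elements. By regularity, so does its
union~$Z_{i,r}$ with all the $H(s)$, for finite $s\subseteq Y_{i,r}$. Choose
$e_i(r)\in K_i$ different from the $i$th coordinate of every member
of~$Z_{i,r}$. Now if $r\nleq p$, then $p<_ir$ for some~$i$, so
$e[P\dnw p]\subseteq Y_{i,r}$. Hence $e(r)$ lies neither in $e[P\dnw p]$
nor in $H(e[P\dnw p])$.
\end{proof}

A \emph{section} is an isotone map $p\mapsto m(p)$ from~$P$ to $T(\gk)$
with $m(0)=o$ and $\partial m(p)=p$ for all~$p$.

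\begin{lemma}\label{L:Section}
Let~$P$ be small and lower finite, with $(\gk,{<}\gl)\leadsto P$. For any
small sets $U_m\subseteq\gk$, where $m\in T(\gk)$, there is a section such
that
\[
 \pi_{m(q)}\circ\iota_U=\alpha_p^q\circ\pi_{m(p)}\circ\iota_U
 \quad\text{whenever }p\leq q\text{ and }U=U_{m(p)}\,.
\]
\end{lemma}

\begin{proof}
For finite $s\subseteq\gk$ the set $T(s)$ is small, hence so is
$H(s)=\bigcup_{m\in T(s)}U_m$. Take~$e$ as in~\eqref{Eq:Free} and put
$m(p)=(p,\{(e(r),r)\mid0<r\leq p\})$. Let $p\leq q$ and $U=U_{m(p)}$. Since
$U\subseteq H(e[P\dnw p])$, any $r\leq q$ with $e(r)\in U$ satisfies
$r\leq p$. Thus $m(q)\res U=m(p)\res U$. Apply~\eqref{Eq:Eval}.
\end{proof}

Our applications will use this lemma at the level of elements.

\begin{corollary}\label{C:Cube}
Let $P=\Pow[n]$, let $\gk=\gl^{+(n-1)}$, and let~$\cS$ be a variety. For
any small sets $E_m\subseteq\Gamma(\gk)$, where $m\in T(\gk)$, there is a
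section such that $\pi_{m(q)}(x)=\alpha_p^q(\pi_{m(p)}(x))$ whenever
$p\subseteq q$ and $x\in E_{m(p)}$.
\end{corollary}

\begin{proof}
Each~$E_m$ lies in the image of some~$\iota_{U_m}$, and $\Pow[n]$ has
order-dimension~$n$. Apply Lemmas~\ref{L:Kur} and~\ref{L:Section}.
\end{proof}

For the general statement we are given, as in \cite[Lemma~11.2]{W}, a
functor $\Psi\colon\cB\to\cS$, a class~$\cB^\dagger$ of objects of~$\cB$,
and a subcategory of~$\cS$ whose morphisms are called \emph{double arrows}.
A \emph{projectability witness}~\cite{Retr} for $\psi\colon\Psi(C)\to S$
consists of an epimorphism $a\colon C\to\overline C$ and an isomorphism
$\varepsilon\colon\Psi(\overline C)\to S$, with
$\psi=\varepsilon\circ\Psi(a)$, such that whenever $f\colon C\to D$ and
$\Psi(f)=\eta\circ\Psi(a)$, some $g\colon\overline C\to D$ satisfies
$f=g\circ a$ and $\Psi(g)=\eta$.

\begin{theorem}\label{T:Main}
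Let~$P$ be small and lower finite, with $(\gk,{<}\gl)\leadsto P$. Assume
the following.
\begin{description}
\item[\textup{(CHAIN)}] $\cA$ has colimits of $\gl$-chains and~$\Phi$
preserves them.
\item[\textup{(PROJ)}] Every $\gl$-directed colimit, in the category of
arrows of~$\cS$, of images under~$\Phi$ of product projections is a double
arrow.
\item[\textup{(PRES)}] For $C\in\cB^\dagger$, every morphism from $\Psi(C)$
to a $\gl$-directed colimit factors through a limiting morphism.
\item[\textup{(LS)}] Given a double arrow $\psi\colon\Psi(B)\to\Phi(A_p)$,
any finitely many monomorphisms from members of~$\cB^\dagger$ to~$B$ factor
through a single monomorphism $\gamma\colon C\to B$ such that
$C\in\cB^\dagger$ and $\psi\circ\Psi(\gamma)$ is a double arrow.
\end{description}
Assume also one of the following, where~$\vec B$ ranges over the
commutative $P$-indexed diagrams in~$\cB$:
\begin{enumerate}[\upshape(i)]
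\item no natural transformation $\Psi\vec B\to\Phi\vec A$ consists of
double arrows;
\item every double arrow $\Psi(C)\to S$ has a projectability witness, and
no $\Psi\vec B$ is isomorphic to $\Phi\vec A$.
\end{enumerate}
Then $\Gamma\colon\Powi(\gk)\to\cS$ is $\gl$-continuous,
$\Gamma(X)\in\rng\Phi$ whenever $\card X\leq\gl$, and there is no double
arrow $\Psi(B)\to\Gamma(\gk)$.

In particular, if isomorphisms are double arrows and the assumptions can be
met for arbitrarily large~$\gl$, with $\gk>\gl$, then
$(\rng\Phi,\rng\Psi)$ is anti-elementary. For finite~$P$ of
order-dimension at most~$n$, where $n\geq2$, one can take
$\gk=\gl^{+(n-1)}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{L:Cont}, \ref{L:Chain}, and~\ref{L:Kur}, it remains to rule
out a double arrow $\chi\colon\Psi(B)\to\Gamma(\gk)$. By (PROJ), every
$\pi_m\circ\chi$ is then a double arrow. Using (LS), choose by recursion on
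the lower finite poset $T(\gk)$ monomorphisms $\gamma_m\colon C_m\to B$,
with $C_m\in\cB^\dagger$, such that $\pi_m\circ\chi\circ\Psi(\gamma_m)$ is a
double arrow and~$\gamma_{m'}$ factors through~$\gamma_m$ for all $m'<m$. By
(PRES), $\chi\circ\Psi(\gamma_m)$ factors through some~$\iota_{U_m}$. Take a
section as in Lemma~\ref{L:Section}, and put
\[
 B_p=C_{m(p)}\,,\qquad
 \chi_p=\pi_{m(p)}\circ\chi\circ\Psi(\gamma_{m(p)})\,.
\]
For $p\leq q$ write $\gamma_{m(p)}=\gamma_{m(q)}\circ\beta_p^q$. As
the~$\gamma_m$ are monic, the~$\beta_p^q$ form a commutative diagram. By the
choice of the section,
\[
 \chi_q\circ\Psi(\beta_p^q)=\pi_{m(q)}\circ\chi\circ\Psi(\gamma_{m(p)})
 =\alpha_p^q\circ\chi_p\,.
\]
This contradicts~(i). Under~(ii), take a witness $(a_p,\varepsilon_p)$ for
each~$\chi_p$. It yields morphisms~$g_p^q$ with
$g_p^q\circ a_p=a_q\circ\beta_p^q$ and
$\Psi(g_p^q)=\varepsilon_q^{-1}\circ\alpha_p^q\circ\varepsilon_p$. As
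the~$a_p$ are epic, the~$g_p^q$ form a commutative diagram. Its image
under~$\Psi$ is isomorphic to $\Phi\vec A$, again a contradiction.
\end{proof}

Posets that are not lower finite are treated in \cite[\S\,15]{W} through
the pseudo-retracts of \cite[\S\S\,3.6--3.7]{Larder}. The markings of a
singleton provide that reduction.

\begin{corollary}\label{C:Inf}
Put $Q=T(\{0\})$. Suppose that~$\cB$ has directed colimits, that~$\Psi$
preserves them, and that directed colimits of double arrows are double
arrows. Then Theorem~\textup{\ref{T:Main}} holds without lower finiteness
of~$P$, provided that $(\gk,{<}\gl)\leadsto Q$ and that~$\Gamma$ is formed
from the $Q$-indexed diagram $\vec A\partial$.
\end{corollary}

\begin{proof}
The poset~$Q$ is small, its principal ideals are finite Boolean lattices,
and $\vec A\partial$ is $\Phi$-commutative. From a double arrow
$\Psi(B)\to\Gamma(\gk)$, the proof above gives a commutative diagram
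$(B_m\mid m\in Q)$ and natural double arrows
$\chi_m\colon\Psi(B_m)\to\Phi(A_{\partial m})$. The sets
$Q_p=\{m\in Q\mid\partial m\leq p\}$ are directed and increase with~$p$, so
the objects $B'_p=\varinjlim_{m\in Q_p}B_m$ form a commutative $P$-indexed
diagram. The maps $\alpha_{\partial m}^p\circ\chi_m$ induce natural
morphisms $\Psi(B'_p)\to\Phi(A_p)$. These are double arrows, because the
markings of norm~$p$ are cofinal in~$Q_p$. Conclude as before.
\end{proof}

In each of the remaining sections, $\cS$ is a variety and~$\Phi$ satisfies
(CHAIN) and sends projections to surjections. Thus every~$\pi_m$ is
surjective, and Lemmas~\ref{L:Cont} and~\ref{L:Chain} apply. To separate
$(\rng\Phi,\cC_1)$ we need only check that the diagram is
$\Phi$-commutative and that $\Gamma(\gk)\notin\cC_1$.

\section{Cevian lattices and spectra of MV-algebras}\label{S:Ceva}

A distributive lattice with zero is \emph{Cevian}~\cite{Ceva} if it has a
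binary operation~$\sd$ with
\[
 x\leq y\vee(x\sd y),\quad(x\sd y)\wedge(y\sd x)=0,\quad
 x\sd z\leq(x\sd y)\vee(y\sd z).
\]
Meeting the inequality $x\sd y\leq(x\sd z)\vee(z\sd y)$ with $y\sd z$, we
then obtain
\begin{equation}\label{Eq:Ceva}
 (x\sd y)\wedge(y\sd z)\leq x\sd z\leq(x\sd y)\vee(y\sd z).
\end{equation}
Let $\mathbf{Cev}$ be the class of Cevian lattices. For an $\ell$-group~$G$,
let $\Csc G$ and $\Idc G$ consist of the finitely generated convex
$\ell$-subgroups and $\ell$-ideals, respectively. Then $\Csc G$ is Cevian,
and so is $\Idc G$ if~$G$ is representable \cite[\S\,5]{Ceva}: choose a
positive generator of each element, and put
$\seq{x}\sd\seq{y}=\seq{(x-y)\vee0}$. In this section~$\Phi$ is $\Idc$, from
Abelian $\ell$-groups to distributive lattices with zero.

We use the $\Pow[3]$-indexed diagram~$\vec A$ of \cite[\S\,4]{Ceva}.
Let~$A_{123}$ be the $\ell$-group of real functions generated by the four
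coordinates on the cone
\[
 \{(a,a',b,c)\in\mathbb{R}^4\mid0\leq a\leq a'\leq2a,\ b\geq0,\ c\geq0\}.
\]
(By Baker--Beynon duality~\cite{Bey}, it is the Abelian $\ell$-group
presented by those inequalities.) The $\ell$-subgroups $A_1$, $A_2$, $A_3$,
$A_{12}$, $A_{13}$, $A_{23}$ are generated by $\{a\}$, $\{b\}$, $\{c\}$,
$\{a,b\}$, $\{a',c\}$, $\{b,c\}$, and $A_\es=\{0\}$. All edges are
inclusions, except that $A_1\to A_{13}$ sends~$a$ to~$a'$. Parallel arrows
$f,g$ of~$\vec A$ satisfy $f(x)\leq2g(x)$ for all $x\geq0$. Products inherit
this inequality, so~$\vec A$ is $\Idc$-commutative.

\begin{theorem}\label{T:Ceva}
Let~$\cA$ be a $\gl$-closed category of Abelian $\ell$-groups
containing~$\vec A$. Then $(\Idc(\cA),\mathbf{Cev})$ is
$(\gl,\gl^{+2})$-separated by~$\Gamma$, and
$\card\Gamma(X)\leq2^{<\gl}+\card X$ for all $X\subseteq\gl^{+2}$.
\end{theorem}

\begin{proof}
Suppose that~$\sd$ is a Cevian operation on $\Gamma(\gl^{+2})$. For each
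marking~$m$ whose norm is a singleton~$i$, choose~$x_m$ with
$\pi_m(x_m)=A_i$. For arbitrary~$m$, let~$E_m$ consist of all~$x_{m'}$ and
$x_{m'}\sd x_{m''}$, where $m',m''\leq m$ have singleton norms. Take a
section as in Corollary~\ref{C:Cube}. Put $x_i=x_{m(i)}$, and for $i\neq j$
let $f_{ij}\geq0$ generate the $\ell$-ideal $\pi_{m(ij)}(x_i\sd x_j)$
of~$A_{ij}$. We regard $f_{12},f_{21}$ as functions of $(a,b)$, then
$f_{23},f_{32}$ as functions of $(b,c)$, and~$f_{13}$ as a function of
$(a',c)$. They are continuous and positively homogeneous.

Applying $\pi_{m(12)}$ to the first two Cevian laws gives
$\seq{a}\subseteq\seq{b+f_{12}}$, $\seq{b}\subseteq\seq{a+f_{21}}$, and
$f_{12}\wedge f_{21}=0$. Hence $f_{12}(1,0)>0$ and $f_{21}(0,1)>0$, so
$f_{12}(t,1)$ is positive for large~$t$ and zero for~$t$ near~$0$. The same
holds for $f_{23}(t,1)$. By bisection, there are positive reals
$u,u',v,v'$ such that
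\[
 f_{12}(u,1)>0=f_{12}(u',1),\qquad f_{23}(v,1)>0=f_{23}(v',1),
\]
with $u/u'$ and $v/v'$ so close to~$1$ that $w=\max\{uv,u'v'\}$ is at most
$2\min\{uv,u'v'\}$. Applying $\pi_{m(123)}$ to~\eqref{Eq:Ceva} gives
\[
 \seq{f_{12}\wedge f_{23}}\subseteq\seq{f_{13}}\subseteq
 \seq{f_{12}\vee f_{23}}\quad\text{in }A_{123}\,.
\]
The points $(uv,w,v,1)$ and $(u'v',w,v',1)$ both lie in the cone. At the
first, the left inclusion yields $f_{13}(w,1)>0$. At the second, the right
inclusion yields $f_{13}(w,1)=0$, a contradiction.

For small~$U$ we have
$\card\Gamma_0(U)\leq\aleph_0^{\card T(U)}\leq2^{<\gl}$. Small subsets of
$\gl$, $\gl^+$, and $\gl^{+2}$ are bounded, so by induction $[X]^{<\gl}$ has
a cofinal subset of size at most $\gl+\card X$. The bound on
$\card\Gamma(X)$ follows.
\end{proof}

\begin{corollary}\label{C:Ceva}
Let~$\cA$ be a closed category of Abelian $\ell$-groups containing~$\vec A$,
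for example that of all Archimedean $\ell$-groups. The following classes
are anti-elementary:
\begin{enumerate}[\upshape(1)]
\item $\Csc(\cG)$, for any class~$\cG$ of $\ell$-groups containing~$\cA$;
\item $\Idc(\cG)$, for any class~$\cG$ of representable $\ell$-groups
containing either~$\cA$ or all $\ZZ\times_{\mathrm{lex}}G$ with $G\in\cA$;
\item the class of Stone duals of spectra of MV-algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
Archimedean $\ell$-groups form a $\gl$-closed category for $\gl>\omega$,
since countably many inequalities valid in the colimit of a $\gl$-chain
hold at some stage. In~(1) and in the first case of~(2), the class lies
between $\Idc(\cA)$ and $\mathbf{Cev}$. For the second case,
compose~$\Gamma$ with the functor $D\mapsto D^\infty$ adding a new top
element, which preserves directed colimits. We have
$(\Idc G)^\infty\cong\Idc(\ZZ\times_{\mathrm{lex}}G)$, and a Cevian
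operation on~$D^\infty$ gives the Cevian operation $x\wedge(x\sd y)$ on~$D$.
By Mundici's equivalence~\cite{Mun}, (3) is the case of~(2) where~$\cG$
consists of the Abelian $\ell$-groups with order-unit.
\end{proof}

\section{Twisted cubes and permutable congruences}\label{S:Perm}

\subsection{Twisted cubes}
The \emph{twisted cube}~$\vec C$ of an embedding $h\colon Z^2\to C$ is
indexed by $\Pow[3]$. It has~$Z$ at the bottom, $C$ at the top, and~$Z^2$ at
the six other vertices. The lower edges are diagonal maps and the upper
edges are~$h$. The middle edges are identities, except that the edge
from~$2$ to~$12$ exchanges the two coordinates. These diagrams come from
\cite[\S\,13]{W}, and the pattern originates in T\r{u}ma and
Wehrung~\cite{TW}. The only distinct parallel arrows are~$h$ and
$(x,y)\mapsto h(y,x)$, from~$2$ to~$123$.

We consider two cases. In each, let $f=\prod_if_i$ and $f'=\prod_if'_i$ be
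products of parallel arrows.

\emph{$\ell$-groups, with $\Phi=\Idc$.} Let $Z=\ZZ$ and let~$C$ be a
non-representable $\ell$-group. By \cite[Proposition~4.2.9]{BKW} there are
$a>0$ and~$g$ in~$C$ such that $b=g+a-g$ satisfies $a\wedge b=0$. For any
such pair, put $h(x,y)=xa+yb$. Let $w_i=g$ if $f_i\neq f'_i$, and $w_i=0$
otherwise. For $z\geq0$ one has, coordinatewise,
\[
 f(z)\leq(-w+f'(z)+w)+(w+f'(z)-w),
\]
and symmetrically. Hence $\Idc f=\Idc f'$.

\emph{Unital rings, with $\Phi=\Idc$ or $\Phi=\rV$.} Here $\Idc R$ is the
semilattice of finitely generated two-sided ideals of~$R$, and $\rV(R)$ is
the monoid of Murray--von Neumann classes~$[e]$ of idempotent matrices
over~$R$. Let~$Z$ be a field, $C=\Mat_2(Z)$, and
$h(x,y)=\operatorname{diag}(x,y)$. Let
$w_i=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ if
$f_i\neq f'_i$, and $w_i=1$ otherwise. Then $f'(z)=wf(z)w^{-1}$, so
$\Phi(f)=\Phi(f')$. For $Z=\mathbb{C}$ the same applies to unital
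C*-algebras, whose products consist of bounded families.

Thus~$\vec C$ is $\Phi$-commutative in all cases, and~$\Phi$ takes its values
in a variety of commutative monoids (semilattices being monoids under
join).

\subsection{Distances}
An \emph{o-ideal} of a commutative monoid~$M$ is a submonoid containing
every summand of each of its elements; $\seq{E}$ is the o-ideal generated
by~$E$. A \emph{distance over~$M$} on a set~$\Omega$ assigns to each pair of
points an o-ideal $\delta(x,y)=\delta(y,x)$, generated by a small set, so
that $\delta(x,z)\subseteq\seq{\delta(x,y)\cup\delta(y,z)}$. The next proof
adapts the known argument for semilattice-valued distances
(cf.~\cite{TW,RTW}). Allowing o-ideals as values makes it work for~$\rV$ as
well.

\begin{lemma}\label{L:Twist}
Let~$\Gamma$ be formed from a twisted cube as above, and let
$s\in\Gamma(\gl^{+2})$ satisfy $\pi_o(s)\neq0$. There is no
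distance~$\delta$ over $\Gamma(\gl^{+2})$ with points $x,y$ such that
$\delta(x,y)=\seq{s}$ and
\begin{equation}\label{Eq:Split}
 s=s'+s''\ \Longrightarrow\
 (\exists z)\bigl(\delta(x,z)\subseteq\seq{s'}\text{ and }
 \delta(z,y)\subseteq\seq{s''}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Suppose otherwise. The monoid $N=\Phi(Z)$ is $\{0,1\}$ or~$\ZZ^+$,
and~$\Phi$ preserves binary products. Put $I=N\times\{0\}$ and
$J=\{0\}\times N$, two o-ideals of $\Phi(Z^2)$.

Let~$m$ have singleton norm, and write $s=\iota_U(t)$ with $m\in T(U)$.
Split off from $\Pi(U)$ the second copy of~$Z$ in its $m$th factor. The
corresponding decomposition of~$t$ gives $s=s'+s''$ with $\pi_m(s')\in I$
and $\pi_m(s'')\in J$. Let~$z_m$ be given by~\eqref{Eq:Split}.

For arbitrary~$m$, let~$E_m$ be a small set containing generators of all
distances between $x$, $y$, and the~$z_{m'}$ with $m'\leq m$. Take a section
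as in Corollary~\ref{C:Cube}, and put $z_i=z_{m(i)}$ and
$\delta_p(u,v)=\seq{\pi_{m(p)}[\delta(u,v)]}$. Each~$\delta_p$ is a
distance, and
\[
 \delta_q(u,v)=\seq{\alpha_p^q[\delta_p(u,v)]}\quad\text{for }
 p\subseteq q\text{ and }u,v\in\{x,y\}\cup\{z_i\mid i\in p\}.
\]
By construction, $\delta_i(x,z_i)\subseteq I$ and
$\delta_i(z_i,y)\subseteq J$. For $i=1,2$, passing through~$x$ and
through~$y$ gives $\delta_{i3}(z_i,z_3)\subseteq I\cap J=\{0\}$. Hence
$\delta_{123}(z_1,z_2)=\{0\}$. Since $\Phi(h)$ sends only~$0$ to~$0$, we get
$\delta_{12}(z_1,z_2)=\{0\}$. Also $\delta_{12}(x,z_1)\subseteq I$ and, owing
to the twist, $\delta_{12}(z_2,y)\subseteq I$. Therefore
$\delta_{12}(x,y)\subseteq I$. But $\delta_{12}(x,y)$ contains
$\alpha_\es^{12}(\pi_o(s))=(\pi_o(s),\pi_o(s))$, which is not in~$I$.
\end{proof}

\subsection{Congruence semilattices}
Let~$\cD$ be the class of $(\vee,0)$-semilattices~$S$ generated by the range
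of a \emph{distance of type~$1$}. This is a symmetric map
$d\colon\Omega^2\to S$, zero on the diagonal and satisfying the triangle
inequality, such that $d(x,y)\leq s'\vee s''$ implies $d(x,z)\leq s'$ and
$d(z,y)\leq s''$ for some~$z$. The semilattice of finitely generated
$\ell$-ideals of an $\ell$-group, ideals of a ring, or submodules of a
module lies in~$\cD$: let $d(x,y)$ be generated by $x-y$ (cf.~\cite{RTW}).

\begin{theorem}\label{T:Perm}
Let~$\cA$ be a $\gl$-closed category of $\ell$-groups, or of unital rings,
containing one of the twisted cubes above. Then $(\Idc(\cA),\cD)$ is
$(\gl,\gl^{+2})$-separated.
\end{theorem}

\begin{proof}
Suppose that~$d$ witnesses $\Gamma(\gl^{+2})\in\cD$. As~$\pi_o$ is
surjective, some $s=d(x,y)$ has $\pi_o(s)\neq0$. Then
$\delta(u,v)=\seq{d(u,v)}$ contradicts Lemma~\ref{L:Twist}.
\end{proof}

\begin{corollary}\label{C:Perm}
The following classes are anti-elementary:
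\begin{enumerate}[\upshape(1)]
\item $\Idc(\cG)$, for any closed full subcategory~$\cG$ of $\ell$-groups
containing the Archimedean $\ell$-groups~$A_p$ of
Section~\textup{\ref{S:Ceva}}, and in particular for any nontrivial
quasivariety;
\item $\Idc(\cR)$, for any class~$\cR$ of rings containing a closed category
of unital rings that contains the twisted cube of some field;
\item the class of semilattices of finitely generated submodules of right
modules.
\end{enumerate}
\end{corollary}

\begin{proof}
\emph{Ad}~(1). If all members of~$\cG$ are representable, apply
Corollary~\ref{C:Ceva}(2), taking for~$\cA$ the Abelian members of~$\cG$.
Otherwise~$\cG$ contains a twisted cube, and Theorem~\ref{T:Perm} applies. A
nontrivial quasivariety contains~$\ZZ$, and restriction to integer points
embeds each~$A_p$ into a power of~$\ZZ$.

\emph{Ad}~(2) and~(3). Apply Theorem~\ref{T:Perm}. For~(3), note that the
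ideals of a unital ring~$R$ are its submodules over
$R^{\mathrm{op}}\otimes R$.
\end{proof}

\section{Nonstable K$_0$-theory}\label{S:V}

A homomorphism~$\chi$ of commutative monoids is a
\emph{pre-V-homomorphism}~\cite{VLift} if every equation $\chi(t)=s'+s''$
lifts to $t=t'+t''$ with $\chi(t')=s'$ and $\chi(t'')=s''$. Let~$\cC$ be the
class of images, under pre-V-homomorphisms, of the monoids $\rV(R)$,
where~$R$ is a von Neumann regular ring or a C*-algebra of real rank zero.

Real rank zero means that self-adjoint elements are limits of self-adjoint
elements with finite spectrum. This property passes to closed ideals,
matrix algebras, and inductive limits~\cite{BP}. It passes to products too,
as the spectra of the approximants can be taken in $\varepsilon\ZZ$. The
functor~$\rV$ preserves directed colimits of rings, and those of
C*-algebras \cite[\S\,5]{Bla}.

\begin{theorem}\label{T:V}
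Let $\gl>\omega$. Let~$\cA$ be either the category of unital C*-algebras of
real rank zero, or a category of unital rings that contains the twisted
cube of some field, is closed under products, and has colimits of
$\gl$-chains preserved by~$\rV$. Then $(\rV(\cA),\cC)$ is
$(\gl,\gl^{+2})$-separated.
\end{theorem}

\begin{proof}
Suppose that $\chi\colon\rV(R)\to\Gamma(\gl^{+2})$ witnesses membership
in~$\cC$. Choose $s=\chi[e]$ with $\pi_o(s)\neq0$. Passing to a matrix ring,
we may assume that $e\in R$. In the C*-case, let ``ideal'' mean closed
ideal. The ideal $J(r)$ generated by any $r\in R$ is generated by countably
many idempotents. Indeed, one suffices in the regular case, and in the
C*-case~$r$ is a limit of linear combinations of projections of $J(r)$.

If an idempotent~$f$ lies in the ideal generated by a set~$E$ of
idempotents, then $[f]\in\seq{\{[g]\mid g\in E\}}$. To see this, note first
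that $f\in RER$: in the C*-case, some $t\in RER$ has $\|f-ftf\|<1$, which
makes $ftf$ invertible in $fRf$. Now an equation $f=\sum_ir_ig_ir'_i$, with
$g_i\in E$, makes~$[f]$ a summand of $\sum_i[g_i]$.

It follows that
\[
 \delta(u,v)=\seq{\{\chi[f]\mid f=f^2\in J(u-v)\}}
\]
is a distance on~$R$, and that $\delta(u,v)=\seq{\chi[u-v]}$ if $u-v$ is
idempotent. Take $x=0$ and $y=e$. If $s=s'+s''$, then~$e$ is a sum of
orthogonal idempotents $e',e''$ with $\chi[e']=s'$ and $\chi[e'']=s''$, and
$z=e'$ satisfies~\eqref{Eq:Split}. This contradicts Lemma~\ref{L:Twist}.
\end{proof}

\begin{corollary}\label{C:V}
The monoids $\rV(R)$ of von Neumann regular rings form an anti-elementary
class, and so do those of C*-algebras of real rank zero. This holds whether
or not units are required.
\end{corollary}

\begin{remark}\label{R:Vsemi}
In \cite[Theorem~14.6]{W}, the class~$\cC$ is formed from all
\emph{V-semiprimitive} rings, those in which any two idempotent matrices
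with nonzero product dominate equivalent nonzero idempotents. The statement
cannot hold for that larger class. We show that it contains every conical
commutative monoid~$M$ with order-unit. Since this is an
$\mathscr{L}_{\omega_1\omega}$ property of $\rV(R)$ for unital~$R$,
Proposition~\ref{P:Elem} then forbids separation.

By Bergman and Dicks~\cite{Berg,BD}, $M\cong\rV(R)$ for a unital
algebra~$R$ over a field. Let~$R$ act on the vector space $R^{(\omega)}$,
let~$F$ be the ideal of linear operators of finite rank, and put
$R'=R\oplus F$. Every nonzero idempotent matrix over~$R'$ dominates an
idempotent of rank one, and these are all equivalent, so~$R'$ is
V-semiprimitive. If $x^2-x$ has finite rank, then~$x$ generates a
finite-dimensional algebra. Hence idempotents lift modulo~$F$ in every
corner of every $\Mat_n(R')$, and $\rV(R')\to\rV(R)$ is a surjective
pre-V-homomorphism. The consequences drawn in
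\cite[Corollaries~14.7 and~14.8]{W} remain valid, by Corollary~\ref{C:V}.
\end{remark}

\section{Coordinatizability and a square of matrix rings}\label{S:Coord}

For a von Neumann regular ring~$R$, not necessarily unital, the principal
right ideals form a sectionally complemented sublattice $\LL(R)$ of the
modular lattice of right ideals. With $\LL(f)(xR)=f(x)S$ for
$f\colon R\to S$, this defines a functor to lattices with zero, which
preserves directed colimits (see \cite[\S\,2.3]{NonCoord}). The lattices in
its range are called \emph{coordinatizable}. For a field~$K$, column spaces
identify $\LL(\Mat_n(K))$ with the subspace lattice of~$K^n$.

A \emph{$4$-frame} consists of independent elements $a_0,\dots,a_3$ and
elements $c_1,c_2,c_3$ with $a_0\oplus c_i=a_i\oplus c_i=a_0\oplus a_i$. It
is \emph{large} if the whole lattice is the only ideal that contains~$a_0$
and is closed under perspectivity.

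Fix fields $k\subsetneq K$ and $t\in K\setminus k$, and put
$g=1+te_{15}\in\Mat_5(K)$, where~$e_{15}$ is a matrix unit. Let~$\vec R$ be
the $\Pow[2]$-indexed diagram of Figure~\ref{Fig:Square}, with vertex~$1$ on
the left. Both lower edges are the embedding into the upper left corner.
The idea of placing four dimensions inside five is taken
from~\cite{NonCoord}.

\begin{figure}[htb]
\centering
\begin{tikzcd}[row sep=small]
 & \Mat_5(K) & \\
 \Mat_5(k)\arrow[ur,"x\mapsto x"] & &
 \Mat_5(k)\arrow[ul,"x\mapsto gxg^{-1}"'] \\
 & \Mat_4(k)\arrow[ul]\arrow[ur] &
\end{tikzcd}
\caption{The non-commutative square $\vec R$}\label{Fig:Square}
\end{figure}

For~$x$ in the corner we have $gx=x$, so the two arrows from bottom to top
are $x\mapsto x$ and $x\mapsto xg^{-1}$. Two products of parallel arrows
thus differ by right multiplication by an invertible element.
Hence~$\vec R$ is $\LL$-commutative.

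\begin{theorem}\label{T:Coord}
Let~$\Gamma$ be formed from~$\vec R$ and $\Phi=\LL$. Every $\Gamma(X)$ is a
sectionally complemented modular lattice with a large $4$-frame. It is
coordinatizable if $\card X\leq\gl$, but not if $X=\gl^+$. In particular,
the class of coordinatizable lattices with a large $4$-frame is
anti-elementary.
\end{theorem}

\begin{proof}
Directed colimits preserve modularity and sectional complementation. The
standard $4$-frame of $\Gamma_0(\es)=\LL(\Mat_4(k))$ is carried to a
$4$-frame of $\Gamma(X)$. Each $\Gamma_0(U)$ is a product of subspace
lattices of dimension~$4$ or~$5$. Its top is therefore a join of five
elements having a line in every coordinate. Each of them is perspective to
the image of~$a_0$, as any two lines have a common complement. Thus the
frame is large. If $\card X\leq\gl$, then $\Gamma(X)$ is coordinatizable by
Lemma~\ref{L:Chain}.

Suppose that $\Gamma(\gl^+)=\LL(R)$. Let $H=\iota_\es(k^4)$ and write $H=eR$
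with~$e$ idempotent. The set $I=\{Y\in\LL(R)\mid eY=0\}$ is closed under
joins, and $H\wedge Y=0$ for all $Y\in I$. Moreover, every element of
$\LL(R)$ lies below $H\vee Y$ for some $Y\in I$, because
$xR\subseteq eR+(x-ex)R$.

Let~$m$ have norm~$1$ or~$2$. By~\eqref{Eq:Eval}, $\pi_m(H)$ is the
hyperplane $k^4\times\{0\}$ of~$k^5$. As~$\pi_m$ is surjective, there is
$Y_m\in I$ such that $\pi_m(Y_m)$ contains a vector $v_m\in k^5$ with last
coordinate~$1$. Apply Corollary~\ref{C:Cube} with $E_m=\{Y_m\}$ for
these~$m$, and $E_m=\es$ otherwise. Put $Y=Y_{m(1)}\vee Y_{m(2)}\in I$. The
subspace $\pi_{m(12)}(Y)$ of~$K^5$ contains~$v_{m(1)}$ and $gv_{m(2)}$, hence
also
\[
 gv_{m(2)}-v_{m(1)}=v_{m(2)}-v_{m(1)}+(t,0,0,0,0).
\]
This vector lies in $K^4\times\{0\}=\pi_{m(12)}(H)$, and it is nonzero
because $t\notin k$. This contradicts $H\wedge Y=0$.
\end{proof}

Taking $\gl=\omega$ and~$K$ finite, we get a non-coordinatizable lattice of
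cardinality~$\aleph_1$ with a large $4$-frame. This gives another proof of
Wehrung's negative answer~\cite{NonCoord} to a question left open by
J\'onsson~\cite{Jon}.

\section{Loose ends}\label{S:Loose}

Lemmas~11.1 and~11.2 of~\cite{W} are formulated for arbitrary lifters and
with a second cardinal $\mu\leq\gl$. Anti-elementarity is derived there only
from standard lifters with $\mu=\gl$, and we have not tried to express the
other cases through markings.

Remark~\ref{R:Vsemi} leaves a question open. The proof of
Theorem~\ref{T:V} depends on principal ideals being generated by few
idempotents. Is the class of monoids $\rV(R)$, for semiprimitive exchange
rings~$R$, anti-elementary?

\end{document}
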